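\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{tikz}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QR}{(\mathcal{Q}_1^\circ)^{\mathbb{R}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A short classification of real pointed quartic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rieken proved that the moduli space of smooth real plane quartics with a general real point has $20$ connected components, and described it in terms of real tori of type $E_7$. We give a short proof of both results. In suitable coordinates, every real structure that occurs on the torus acts on eight complex numbers by a permutation together with reflection in the real axis or in the unit circle. A count of signs then leaves at most twenty components, and twenty are found by perturbing a pair of ellipses.
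\end{abstract}

\section{Introduction}

The real locus of a smooth real plane quartic is a disjoint union of ovals. Zeuthen \cite{Zeuthen} found the six ways in which these can be arranged, and Klein \cite{Klein} showed that quartics with the same arrangement can be deformed into one another. The corresponding problem for quartics with a marked point was solved by Rieken \cite{Rieken}. In this article we give a short proof of his results.

Call a point $p$ of a smooth quartic $C$ \emph{general} if its tangent line $L$ cuts out a divisor $2p+q_1+q_2$ with $p,q_1,q_2$ distinct. Let $\Gamma$ be the complex manifold of all such pairs $(C,p)$. The moduli space in question is
\[ \QR=\PGL(3,\R)\backslash\Gamma(\R). \]
For a real pair let $O$ be the oval through $p$. A line meets each oval in an even number of points, counted with multiplicity, so $L$ is in one of four \emph{positions}:
\begin{enumerate}
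\item[(a)] $q_1$ and $q_2$ lie on $O$, and near $p$ the line runs inside $O$;
\item[(b)] $q_1$ and $q_2$ lie on $O$, and near $p$ the line runs outside $O$;
\item[(c)] $q_1$ and $q_2$ lie on another oval;
\item[(d)] $q_1$ and $q_2$ are not real.
\end{enumerate}
If there are four ovals and the position is (d), choose a point inside each oval. We call the pair \emph{convex} if these points are the vertices of a convex quadrilateral in the affine plane $\PP^2(\R)-L$.

\begin{thm}[Rieken]\label{thm:twenty}
The space $\QR$ has exactly $20$ connected components. They are distinguished by the arrangement of the ovals, the position of the tangent line and, for four ovals in position {\rm(d)}, convexity. The combinations that occur are those of Table \ref{tab:twenty}.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
$C(\R)$ & (a) & (b) & (c) & (d)\\
\midrule
four ovals & 1&1&1&2\\
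three ovals & 1&1&1&1\\
two ovals, not nested & 1&1&1&1\\
one oval & 1&1&0&1\\
two nested ovals & 1&1&1&1\\
\bottomrule
\end{tabular}
\caption{The number of components for each arrangement and position. These are the twenty configurations drawn in \cite[Figure 2]{Rieken}.}
\label{tab:twenty}
\end{table}

The second result describes the moduli space itself. Let $Q$ be the root lattice of type $E_7$ and $W$ its Weyl group, acting on the torus $\T=\Hom(Q,\C^*)$. The reflection $s_\alpha$ in a root $\alpha$ has as its fixed locus the \emph{mirror} $t(\alpha)=1$. Write $\T^\circ$ for the complement of the mirrors. The real points of the orbifold $W\backslash\T^\circ$ form the orbifold
\[ (W\backslash\T^\circ)(\R)=W\backslash X,\qquad X=\{(u,t)\in W\times\T^\circ \ ;\ u^2=1,\ ut=\bar t\,\}, \]
where $w(u,t)=(wuw^{-1},wt)$. In \cite{Rieken} such a point is denoted by the orbit of $t$ alone; Remark \ref{rmk:forms} explains why we keep track of $u$.

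\begin{thm}[Rieken]\label{thm:torus}
The real orbifolds $\QR$ and $(W\backslash\T^\circ)(\R)$ are isomorphic.
\end{thm}

The proofs in \cite{Rieken} rely on Richardson's classification of involutions, Wall's classification of real del Pezzo surfaces, Howlett's description of centralizers and normal forms for lattices with an involution. These are followed by orbit computations for the separate classes of involutions, and by an analysis of the mirrors using alcoves of the extended affine Weyl group. We need none of this, nor the theorems of Zeuthen and Klein. The main point is that all involutions of $W$ can be conjugated into $\{\pm1\}\times S_8$, so that a single system of eight coordinates serves for all of them. Moreover we only extract an upper bound from the torus, so we never have to determine a centralizer or to tell two orbits apart.

Several ingredients are borrowed. As in \cite{Rieken}, the starting point is the period map of Looijenga \cite{Looijenga81,Looijenga93}, for which we include a proof. We pass to real curves by descent; Thorne \cite{Thorne} applies descent to the same construction over any field of characteristic zero. The subgroup $S_8$ and the remaining reflections, Cayley's bifid substitutions, come from the classical theory of Cayley octads \cite[Chapter IX]{DO}, whose real version is studied in \cite{PSV,Finashin}. Our count extends a count of signs in seven coordinates, which is carried out in \cite[Section 8]{Rieken} for some of the involutions after the components have been enumerated. The convexity invariant is the triangle obstruction of that section.

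Sections \ref{sec:weyl} and \ref{sec:periods} contain the preliminaries on the Weyl group and on del Pezzo surfaces, and Theorem \ref{thm:torus} is proved in Section \ref{sec:real}. We then prove Theorem \ref{thm:twenty} by showing in Section \ref{sec:count} that there are at most twenty components, and in Section \ref{sec:curves} that there are at least twenty.

\section{Involutions in the Weyl group of type $E_7$}\label{sec:weyl}

In this section we introduce the coordinates on $\T$ and put the involutions of $W$ in normal form. Let $\Lambda\subset\R^8$ be the lattice generated by the standard basis $e_1,\dots,e_8$ and $\delta=\frac12(e_1+\dots+e_8)$, and let $\deg:\Lambda\to\Z$ be the sum of the coordinates. We use the standard model $Q=\ker(\deg)$ of the lattice $E_7$. Its roots are
\[ e_i-e_j\quad(i\neq j),\qquad \alpha_I=\sum_{i\in I}e_i-\delta\quad(I\subset\{1,\dots,8\},\ |I|=4). \]
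Every $t\in\T$ extends to a character $\hat t$ of $\Lambda$, uniquely up to a factor $\lambda^{\deg}$ with $\lambda\in\C^*$. Putting $x_i=\hat t(e_i)$ and $d=\hat t(\delta)$ we obtain
\begin{equation}\label{eq:coords}
\T=\{(x_1,\dots,x_8;d)\in(\C^*)^9\ ;\ d^2=x_1\cdots x_8\}\ \big/\ (x;d)\sim(\lambda x;\lambda^4d).
\end{equation}
The reflections in the roots $e_i-e_j$ generate the group $S_8$, which permutes the $x_i$ and fixes $d$. The element $-1\in W$ inverts all coordinates. For $v\in Q$ we have $(v,\alpha_I)=\sum_{i\in I}v_i$, so the reflection $s_I$ in $\alpha_I$ acts by
\begin{equation}\label{eq:bifid}
x_i\mapsto x_i/r\ \ (i\in I),\qquad x_i\mapsto x_i\ \ (i\notin I),\qquad d\mapsto d/r^2,\qquad\text{where}\quad r=t(\alpha_I)=\frac1d\prod_{i\in I}x_i.
\end{equation}

\begin{lem}\label{lem:inv}
Every $u\in W$ with $u^2=1$ is conjugate to $\sigma$ or $-\sigma$, where $\sigma$ is one of the permutations
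\[ 1,\quad (12),\quad (12)(34),\quad (12)(34)(56),\quad (12)(34)(56)(78). \]
\end{lem}

\begin{proof}
We use two standard facts. An involution in a Weyl group is a product of reflections in orthogonal roots \cite[Lemma 5]{Carter}, and the Weyl group of an irreducible simply laced root system is transitive on the roots.

Replacing $u$ by $-u$ if necessary, we may assume that its $(-1)$-eigenspace has dimension at most three, so that at most three roots are involved. We can move the first root to $e_1-e_2$. The roots orthogonal to it form a system $D_6$, so we can then move the second to $e_3-e_4$. The roots orthogonal to both form a system $D_4A_1$, so there are at most two conjugacy classes with a three-dimensional $(-1)$-eigenspace. The elements $(12)(34)(56)$ and $-(12)(34)(56)(78)$ both have such an eigenspace. They fix $8$ and $24$ roots respectively, so they represent the two classes.
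\end{proof}

\section{Del Pezzo pairs and their periods}\label{sec:periods}

In this section we work over the complex numbers and recall how a pointed quartic gives a point of $\T^\circ$. Put $e_0=\delta-e_8$. Then $e_8=e_1+\dots+e_7-2e_0$, and $e_0,\dots,e_7$ is a basis of $\Lambda$. In this basis the roots are, up to sign,
\begin{equation}\label{eq:roots}
e_i-e_j,\qquad e_0-e_i-e_j-e_l,\qquad 2e_0-e_{i_1}-\dots-e_{i_6},
\end{equation}
with distinct indices between $1$ and $7$. Give $\Lambda$ the \emph{intersection form} with matrix $\operatorname{diag}(1,-1,\dots,-1)$ in this basis, and let $k=-3e_0+e_1+\dots+e_7$. Then $\deg v=-k\cdot v$, and on $Q$ the intersection form is minus the Euclidean one. A \emph{marking} of a surface $Y$ is an isometry $\Lambda\to\Pic(Y)$ that sends $k$ to the canonical class. It is determined by its restriction to $Q$. We take the following classical facts from \cite[Chapter 8]{Dolgachev}.

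\begin{enumerate}
\item The del Pezzo surfaces of degree two are the double covers of $\PP^2$ branched along smooth quartics. The covering map is given by the anticanonical system.
\item They are also the blowups of $\PP^2$ in seven points in general position: the points are distinct, no three are on a line and no six are on a conic.
\item The classes of a line and of the seven exceptional curves define a marking. Every marking of such a surface arises in this way, and $W$ permutes its markings simply transitively.
\end{enumerate}

\begin{dfn}
An \emph{oriented pair} consists of a del Pezzo surface $Y$ of degree two, an irreducible anticanonical curve $Z\subset Y$ with a node, and an ordering of the two branches at the node.
\end{dfn}

The anticanonical curves on the double cover $w^2=f$ branched along $C$ are the preimages $w^2=f|_L$ of lines $L$. Such a curve is irreducible and nodal exactly when $f|_L$ has one double and two simple zeros, that is, when $L$ is the tangent at a general point $p$. The node lies over $p$, and the deck transformation exchanges its branches. So of the two lifts of a projective equivalence between pointed quartics, exactly one respects given orderings of the branches. It follows that each $(C,p)\in\Gamma$ determines an oriented pair up to canonical isomorphism, that all oriented pairs occur, and that their isomorphisms correspond bijectively to projective equivalences. The markings of these oriented pairs form a principal $W$-covering
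\[ \widetilde\Gamma\to\Gamma, \]
and $G=\PGL(3,\C)$ acts on $\widetilde\Gamma$, commuting with $W$.

Choose a coordinate $x$ on the normalization $\PP^1$ of $Z$ that is $0$ at the first branch and $\infty$ at the second. It is unique up to a scalar. Every line bundle on $Z$ is given by a divisor $\sum n_jP_j$ of smooth points, to which we assign the number $\nu=\prod x(P_j)^{n_j}$. The function $\prod(x-x(P_j))^{n_j}$ takes the same finite nonzero value at $0$ and $\infty$ exactly when $\sum n_j=0$ and $\nu=1$. Hence the degree and $\nu$ define an isomorphism $\Pic(Z)\cong\Z\times\C^*$. A marking now gives a character
\[ \hat t:\Lambda\longrightarrow\Pic(Y)\longrightarrow\Pic(Z)\overset{\nu}{\longrightarrow}\C^*. \]
Rescaling $x$ by $\lambda$ multiplies $\hat t$ by $\lambda^{\deg}$. So its restriction $t$ to $Q$ is well defined, and we obtain a $W$-equivariant \emph{period map} $\pi:\widetilde\Gamma\to\T$.

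\begin{thm}[Looijenga]\label{thm:period}
The image of $\pi$ is $\T^\circ$, and $\pi:\widetilde\Gamma\to\T^\circ$ is a holomorphic principal $G$-bundle.
\end{thm}

\begin{proof}
Contract the seven exceptional curves of the marking. Each has intersection number one with $Z$, so $Z$ maps isomorphically onto a plane cubic, and the curves map to the smooth points with coordinates $x_i=\hat t(e_i)$. Lines cut out the complete linear system of degree three with $\nu=c$, where $c=\hat t(e_0)$. After a projective transformation the cubic is therefore parametrized by
\begin{equation}\label{eq:cubic}
x\mapsto(x^3-c:x^2:x).
\end{equation}
Thus $t$ determines the marked oriented pair up to isomorphism. This isomorphism is unique, because a projective transformation that fixes the seven points is trivial. So $G$ acts simply transitively on each nonempty fibre of $\pi$.

Now start with any character $\hat t$ and take the points $x_1,\dots,x_7$ on the cubic \eqref{eq:cubic}. Lines and conics cut out complete linear systems on it. So three distinct points are on a line exactly when their product is $c$, and six are on a conic exactly when their product is $c^2$. By \eqref{eq:roots}, the seven points are in general position if and only if $t\in\T^\circ$. In that case their blowup, with the strict transform of the cubic, is a marked oriented pair with period $t$. Both constructions depend holomorphically on parameters, so $\pi$ is holomorphic and has local holomorphic sections.
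\end{proof}

\section{Periods of real pointed quartics}\label{sec:real}

Since marked oriented pairs have no nontrivial automorphisms, the real case follows by taking fixed points. Conjugating the curve, the surface, the branches and the divisors of the marking defines an antiholomorphic involution $\kappa$ of $\widetilde\Gamma$. It commutes with $W$ and satisfies $\kappa(g\xi)=\bar g\,\kappa(\xi)$ and $\pi(\kappa\xi)=\overline{\pi(\xi)}$.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $M\subset\widetilde\Gamma$ be the preimage of $\Gamma(\R)$. For $\xi\in M$ there is a unique $u\in W$ with $\kappa\xi=u\xi$. It is locally constant in $\xi$, and $\kappa^2=1$ gives $u^2=1$. So we have a $W$-equivariant map
\[ M\to X,\qquad \xi\mapsto(u,\pi(\xi)). \]
Locally it is the map between the fixed loci of the antiholomorphic involutions $u\kappa$ and $t\mapsto u\bar t$ induced by the submersion $\pi$. Hence it is a submersion.

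Its fibre over $(u,t)$ is the set of fixed points of $u\kappa$ in $\pi^{-1}(t)$. Choose any $\xi\in\pi^{-1}(t)$ and write $u\kappa\xi=g\xi$, so that $\bar gg=1$. Every antiholomorphic involution of $\PP^2$ is conjugate to the standard one, which means that $g=\bar h^{-1}h$ for some $h\in G$. Then $h\xi$ is fixed by $u\kappa$, and the fibre is its orbit under $G(\R)=\PGL(3,\R)$.

Thus $M$ is a principal $G(\R)$-bundle over $X$ and a principal $W$-covering of $\Gamma(\R)$. The two actions commute, so as orbifolds
\[ G(\R)\backslash\Gamma(\R)\ \cong\ (G(\R)\times W)\backslash M\ \cong\ W\backslash X. \qedhere \]
\end{proof}

\begin{rmk}\label{rmk:forms}
Forgetting $u$ maps $W\backslash X$ onto the set of orbits $Wt$ with $ut=\bar t$ for some involution $u$, which is the description used in \cite{Rieken}. Nothing is lost where $t$ has trivial stabilizer. In general, however, $Wt$ records only the complex isomorphism class of $(C,p)$, and $u$ records its real form. For example, the curves $x^4\pm x^2y^2+y^3z+z^4=0$ with $p=(0:1:0)$ are isomorphic under $x\mapsto ix$, but $q_1,q_2$ are real for only one of them. So the real points in Theorem \ref{thm:torus} must be taken in the orbifold sense.
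\end{rmk}

\section{Components of the real tori}\label{sec:count}

In this section we bound the number of components of $W\backslash X$. For $u^2=1$ let $\T_u=\{t\in\T\ ;\ ut=\bar t\,\}$. We first show that the mirrors can be ignored, by the usual argument that a reflection identifies the two sides of its wall.

\begin{lem}\label{lem:mirror}
If $K$ is a connected component of $\T_u$, then $\{u\}\times(K\cap\T^\circ)$ maps into a single component of $W\backslash X$.
\end{lem}

\begin{proof}
The Lie algebra of $\T_u$ is a real form of that of $\T$. Two distinct mirrors intersect in a subgroup of complex codimension two, which therefore meets $\T_u$ in real codimension at least two. Removing these intersections from $K$ leaves a connected open set $K'$.

Suppose that $t_0\in K'$ lies on the mirror of $\alpha$. Then $t_0(u\alpha)=\overline{t_0(\alpha)}=1$, so $u\alpha=\pm\alpha$. Hence $s_\alpha$ commutes with $u$ and preserves $\T_u$. Near $t_0$ the function $\log t(\alpha)$ is a submersion from $\T_u$ to $\R$ or to $i\R$. The reflection $s_\alpha$ fixes $t_0$ and changes the sign of this function. So the mirror cuts a small ball around $t_0$ into two halves that are exchanged by $s_\alpha$, and these have the same image in $W\backslash X$. The map $K\cap\T^\circ\to\pi_0(W\backslash X)$ thus extends to a locally constant map on $K'$, which must be constant.
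\end{proof}

The sets $\{u\}\times(K\cap\T^\circ)$ are open and closed in $X$ and are permuted by $W$. So each component of the moduli space is the quotient of one of them by its stabilizer. This is the real toric structure of the components found in \cite{Rieken}.

\begin{prop}\label{prop:upper}
The space $W\backslash X$ has at most $20$ connected components.
\end{prop}

\begin{proof}
By Lemma \ref{lem:mirror} it suffices to move every $(u,t)\in X$ by $W$ into one of twenty connected subsets of the tori $\{u\}\times\T_u$. We may assume that $u=\pm\sigma$ as in Lemma \ref{lem:inv}. Let $m\in\{8,6,4,2,0\}$ be the number of indices fixed by $\sigma$, and write $t=(x;d)$ as in \eqref{eq:coords}. If $u\alpha_I=\alpha_I$, then $r=t(\alpha_I)$ is real and we may apply the substitution \eqref{eq:bifid} without changing $u$.

\medskip\noindent
\emph{The case $u=\sigma$.} Here $\bar x_i=\lambda x_{\sigma i}$ and $\bar d=\lambda^4d$ for some $\lambda$, necessarily of modulus one. After rescaling we have $\lambda=1$. Then $d$ and the $m$ coordinates fixed by $\sigma$ are real, and the other coordinates come in conjugate pairs. Let $n$ be the number of fixed coordinates that are negative. It is even because $\prod x_i=d^2>0$. Rescaling by $-1$ if necessary we have $n\le m/2$, so that $n\in\{0,2,4\}$.

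If $I$ is $\sigma$-stable and $r<0$, then \eqref{eq:bifid} changes the signs of the fixed coordinates in $I$ and keeps the sign of $d$. We use this in two situations.
\begin{itemize}
\item If $d>0$ and $n=4$, then $m=8$. Let $I$ consist of three negative coordinates and a positive one. This makes $n=2$.
\item If $d<0$ and $n=4$, let $I$ consist of the negative coordinates. If $d<0$, $n=2$ and $m<8$, let it consist of the two negative fixed coordinates and a conjugate pair. This makes $n=0$.
\end{itemize}
The following fourteen possibilities for $(n,\operatorname{sign}d)$ remain.
\[
\begin{array}{ccccc}
\toprule
m=8&m=6&m=4&m=2&m=0\\
\midrule
(0,\pm),\ (2,\pm)&(0,\pm),\ (2,+)&(0,\pm),\ (2,+)&(0,\pm)&(0,\pm)\\
\bottomrule
\end{array}
\]
Permute the fixed indices so that the negative coordinates come first. Each possibility then gives a connected family: $x$ ranges over a product of half-lines and copies of $\C^*$, and $d$ is determined by $x$ and its own sign.

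\medskip\noindent
\emph{The case $u=-\sigma$.} Here $\bar x_ix_{\sigma i}=\lambda$ and $|d|^2=\lambda^4$ for some $\lambda$, necessarily real. Suppose that $\lambda<0$, which forces $m=0$. Let $I$ contain one index from each of the four pairs, so that $u\alpha_I=\alpha_I$. Exchanging an index $i\in I$ for $\sigma i$ multiplies $r$ by $\lambda/|x_i|^2<0$, so we can choose $I$ with $r<0$. Then \eqref{eq:bifid} replaces $\lambda$ by $\lambda/r>0$.

So after rescaling we always have $\lambda=1$. Now $d$ and the $m$ fixed coordinates lie on the unit circle, and the others come in pairs $(y_j,1/\bar y_j)$ with $y_j\in\C^*$. If $m>0$, the relation $d^2=\prod x_i$ expresses one fixed coordinate in terms of the remaining parameters, which are free. This gives one connected family for each of $m=8,6,4,2$. If $m=0$, the relation says that $d=\pm\prod y_j/|y_j|$, which gives two.

\medskip
Altogether there are $14+4+2=20$ families.
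\end{proof}

\section{Curves for the twenty components}\label{sec:curves}

In this section we check that the data in Theorem \ref{thm:twenty} are deformation invariants, and we construct a pointed curve for each entry of Table \ref{tab:twenty}.

\begin{lem}\label{lem:invariants}
The arrangement of the ovals, the position and convexity are constant on the components of $\QR$.
\end{lem}

\begin{proof}
In a family the ovals move by an isotopy, the intersections at $q_1,q_2$ stay transversal and the contact at $p$ stays of order two. So the arrangement and the position do not change. Now suppose that there are four ovals in position (d), and choose a point inside each. No three of these points are collinear, since a line through them would meet $C$ six times. None of them lies on $L$, since $L$ has only one real point on $C$. Hence their being in convex position in $\PP^2(\R)-L$ is unaffected by moving the points inside their ovals or by deforming $(C,p)$.
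\end{proof}

\begin{prop}\label{prop:lower}
All twenty combinations in Table \ref{tab:twenty} occur.
\end{prop}

\begin{proof}
Consider the quartics
\[ f=(x^2+3y^2-4)(3x^2+y^2-4)+\varepsilon g, \]
where $g$ is a combination of $1,x,y,xy$ with prescribed values $\pm1$ at the four nodes $(\pm1,\pm1)$. For $\varepsilon=0$ the region $f<0$ consists of the four crescents of Figure \ref{fig:ellipses}. For small $\varepsilon>0$ the curve is smooth, and neighbouring crescents are joined at the nodes with $g<0$ and separated at the others. Joining them at $0$, $1$, $2$ or $3$ nodes gives $4$, $3$, $2$ or $1$ unnested ovals, and joining them at all four gives two nested ovals. It remains to choose $p$ on these five curves. Recall that there are only finitely many bitangents and flex lines.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!12,even odd rule] (0,0) ellipse (2 and 1.1547) (0,0) ellipse (1.1547 and 2);
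\draw (0,0) ellipse (2 and 1.1547);
\draw (0,0) ellipse (1.1547 and 2);
\draw[dashed] (-2.8,1)--(2.8,1) node[right] {$y=1$};
\fill (1.5,0) circle (1.6pt);
\fill (-1.5,0) circle (1.6pt);
\fill (0,1.5) circle (1.6pt);
\fill (0,-1.5) circle (1.6pt);
\end{tikzpicture}
\caption{The four crescents, with the points $(\pm\frac32,0)$ and $(0,\pm\frac32)$.}
\label{fig:ellipses}
\end{figure}

\emph{Positions {\rm(a)} and {\rm(b)}.} Each of the five curves has a nonconvex oval $O$, because neither a union of crescents nor the union of the two filled ellipses is convex. So the curvature of $O$ changes sign at some point. The tangent there has odd order of contact, and this order is three since the degree is four. A nearby point $p\in O$ is general, and its tangent meets $O$ again close to this flex. On one side of the flex the tangent runs inside $O$ near $p$, and on the other side it runs outside.

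\emph{Position {\rm(c)}.} If there are at least two ovals, choose ovals $O,O'$ with $O'$ outside $O$, and a point $o\in O'$ on no bitangent or flex line. The projection $O\to\PP^1(\R)$ from $o$ extends over the disc bounded by $O$. So it is not a covering, and it has a critical point $p$. The tangent at $p$ passes through $o$. Hence $p$ is general and the position is (c).

\emph{Position {\rm(d)}.} Take a line $L_0$ disjoint from $C(\R)$, for instance the line at infinity. After moving it slightly, we can choose a real point of it that lies on no bitangent or flex line. Rotate $L_0$ about this point until it first meets $C(\R)$. The resulting line has no transversal real intersection with $C$, since that would persist for nearby lines. So it is the tangent at a general point, in position (d).

For four ovals the rotating line never enters an oval, so convexity can be read off in $\PP^2(\R)-L_0$. We use the points $(\pm\frac32,0)$ and $(0,\pm\frac32)$. If $L_0$ is the line at infinity they are in convex position. We may also take for $L_0$ the line $y=1$, on which $f=3(x^2-1)^2+\varepsilon>0$. In the affine coordinates $\bigl(\frac{x}{1-y},\frac{1}{1-y}\bigr)$ on its complement the four points are $(\pm\frac32,1)$, $(0,-2)$ and $(0,\frac25)$. The last lies inside the triangle spanned by the other three, so this choice gives a pair that is not convex.
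\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twenty}]
By Lemma \ref{lem:invariants}, the twenty pointed curves of Proposition \ref{prop:lower} lie in different components of $\QR$. By Theorem \ref{thm:torus} and Proposition \ref{prop:upper} there are no further components. Each component therefore contains exactly one of these curves and is determined by its invariants.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carter} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem{Dolgachev} I.~V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{DO} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem{Finashin} S.~Finashin, \emph{Deformation classes of real Cayley M-octads}, arXiv:1907.04792.

\bibitem{Klein} F.~Klein, \emph{Ueber den Verlauf der Abel'schen Integrale bei den Curven vierten Grades}, Math. Ann. 10 (1876), 365--397.

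\bibitem{Looijenga81} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem{Looijenga93} E.~Looijenga, \emph{Cohomology of $\mathcal{M}_3$ and $\mathcal{M}_3^1$}, in: Mapping class groups and moduli spaces of Riemann surfaces, Contemp. Math. 150 (1993), 205--228.

\bibitem{PSV} D.~Plaumann, B.~Sturmfels and C.~Vinzant, \emph{Quartic curves and their bitangents}, J. Symbolic Comput. 46 (2011), 712--733.

\bibitem{Rieken} S.~Rieken, \emph{Moduli of real pointed quartic curves}, arXiv:1311.7563.

\bibitem{Thorne} J.~A. Thorne, \emph{Arithmetic invariant theory and 2-descent for plane quartic curves}, with an appendix by T.~Kaletha, Algebra Number Theory 10 (2016), 1373--1413.

\bibitem{Zeuthen} H.~G. Zeuthen, \emph{Sur les diff\'erentes formes des courbes planes du quatri\`eme ordre}, Math. Ann. 7 (1874), 410--432.

\end{thebibliography}

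\end{document}
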